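# Approaching the half-Singleton bound takes fields of size 2^{Θ(1/ε)}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Wei showed that algebraic geometry (AG) codes of rate $R<1/2$ come within $\varepsilon n$ of the half-Singleton bound for insertions and deletions over fields of size $2^{O_R(1/\varepsilon^2)}$. The method of Verma, Hollanti and Tajeddine gives $2^{O(1/\varepsilon)}$. The known lower bound on the field size was only $\Omega_R(1/\varepsilon)$. We close this exponential gap by proving that every linear code, in every characteristic, needs a field of size $2^{\Omega_R(1/\varepsilon)}$. It also follows that constant-rate codes meeting the bound exactly need superpolynomial fields. In the other direction, we construct AG codes over fields of size $O_R(1/\varepsilon)\cdot 2^{2h(2R)/\varepsilon}$, which matches the exponent known for unstructured random linear codes.

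## 1. Introduction

Throughout, $\log$ is to base 2, $h$ is the binary entropy function, and $x_+=\max(x,0)$.

For a linear $[n,k]_q$ code $C$, let $L(C)$ be the maximum length of a common subsequence of two distinct codewords. The code corrects $t$ insertions and deletions (insdel errors) if and only if $L(C)\le n-t-1$. Put
$$\operatorname{gap}(C)=L(C)-(2k-2).$$
Then $C$ corrects exactly $n-2k+1-\operatorname{gap}(C)$ errors. The half-Singleton bound [CGHL] says that $\operatorname{gap}(C)\ge0$ when $n\ge 2k$. We ask how large $q$ must be to achieve $\operatorname{gap}(C)\le\varepsilon n$ at a fixed rate $R\in(0,1/2)$.

### Previous results

**Existence.**

- Cheng, Guruswami, Haeupler and Li [CGHL] showed that random linear codes correct a $\delta$ fraction of errors at rate $(1-\delta)/2-h(\delta)/\log q$. This gives $\log q=(2h(2R)+o(1))/\varepsilon$ as $\varepsilon\to0$.
- Con, Shpilka and Tamo [CST] obtained Reed–Solomon (RS) codes with gap $0$ over exponentially large fields. Con, Guo, Li and Zhang [CGLZ] obtained gap $\varepsilon n$ with $q=n+2^{O(1/\varepsilon^2)}k$.
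- Guan and Wei [GW] treated randomly punctured AG codes. They need $q=2^{O(1/\varepsilon^2)}n$ for fixed genus, $q=2^{O(1/\varepsilon^2)}n^{2/3}$ for Hermitian curves, and $q=2^{O_R(1/\varepsilon^2)}$ for the García–Stichtenoth tower.
- Verma, Hollanti and Tajeddine [VHT] improved the RS bound to $n+2^{4/\varepsilon}(k-1)$. Applied to the tower, their estimate gives $q=2^{O(1/\varepsilon)}$.

**Impossibility.** The best bound we know of at constant rate is the half-Plotkin bound [CGHL],
$$R\le \frac{1-\delta}{2}-\frac{\delta}{2(q-1)}+o(1).$$
It gives only $q=\Omega_R(1/\varepsilon)$. Liu, Tang and Zhou [LTZ] prove $L(C)=\Omega(n/\sqrt q)$ for a class of projective codes. At constant rate and large $q$, this is weaker than the half-Singleton bound. For gap $0$, the lower bounds we know of are polynomial, such as $q=\Omega(n^3)$ for two-dimensional RS codes [CST].

These results leave open whether $q=\operatorname{poly}(1/\varepsilon)$ suffices. It does suffice for the ordinary Singleton bound, by means of AG codes.

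### New results

Our main theorem shows that it does not suffice here.

**Theorem 1.** Let $C$ be any linear $[n,k]_q$ code, and put
$$N=\min(k,\,n-2k),\qquad w=4\lceil 30\log q\rceil+1,\qquad \gamma=\Big\lfloor \frac{N}{1000w}\Big\rfloor .$$
If $\gamma\ge5w^2\ln w$, then
$$\operatorname{gap}(C)\ \ge\ \gamma\ \ge\ \Big\lfloor \frac{N}{125000\log q}\Big\rfloor .$$

**Corollary 2.**

(a) Fix $q$ and $\delta\in(0,1)$. Linear codes over $\mathbb F_q$ that correct $\delta n$ insdel errors have rate at most
$$\frac{1-\delta}{2}-\frac{\delta(1-\delta)}{10^6\log q}+o(1).$$

(b) Every linear $[n,k]_q$ code with $N=\min(k,n-2k)\ge2$ satisfies
$$\log q=\Omega\Big(\min\Big\{\frac{N}{\operatorname{gap}(C)+1},\ \Big(\frac N{\log N}\Big)^{1/3}\Big\}\Big).$$
In particular, meeting the half-Singleton bound exactly at a fixed rate $R\in(0,1/2)$ requires $q\ge 2^{\Omega_R((n/\log n)^{1/3})}$.

Part (a) replaces the $1/q$ term in the half-Plotkin bound by $1/\log q$. This matches the random coding bound up to a factor depending only on $\delta$.

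For the existence result, a *random scaling* of a code multiplies its coordinates by independent uniform elements of $\mathbb F_q^*$. A scaled AG code is again an AG code, with the same points and a linearly equivalent divisor. So we randomize the divisor, whereas [GW] and [VHT] randomize the points.

**Theorem 3.** Fix $R\in(0,1/2)$ and let $k=\lfloor Rn\rfloor$.

(a) Let $\varepsilon>0$ be small enough in terms of $R$. Let $q$ be any square prime power with
$$q\ \ge\ 2^{16}\,\varepsilon^{-1}\,2^{2h(2R+\varepsilon)/\varepsilon}.$$
For infinitely many $n$, a randomly scaled one-point $[n,k]_q$ code on the García–Stichtenoth tower has gap at most $\varepsilon n$, with probability at least $1-2^{-\varepsilon n}$.

(b) Randomly scaled full-length RS codes ($q=n$) and Hermitian codes ($q=n^{2/3}$) of dimension $k$ have gap $\Theta_R(n/\log n)$, with probability at least $1-2^{-n}$ for large $n$.

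In (b) the field size has no $\varepsilon$-dependent factor at all. In (a), each surplus matched symbol costs a probability factor of about $1/q$. The corresponding factor in [VHT] is at least the degree of the divisor over the number of rational points. That is $\Omega(q^{-1/2})$ on the tower, and leads to an exponent at least twice as large.

Let $q^*(R,\varepsilon)$ be the least $q$ for which there are arbitrarily long $[n,\lfloor Rn\rfloor]_q$ codes with gap at most $\varepsilon n$.

**Corollary 4.** For fixed $R\in(0,1/2)$ and $\varepsilon\to0$,
$$\frac{\min(R,1-2R)}{125000\,\varepsilon}\ \le\ \log q^*(R,\varepsilon)\ \le\ \frac{2h(2R)+o(1)}{\varepsilon}.$$
The same bounds hold if only AG codes on the García–Stichtenoth tower are allowed.

We have not optimized the constants in Theorem 1, and the leading constant in Corollary 4 remains open. Alrabiah, Guruswami and Li [AGL] proved an analogous alphabet bound for list decoding in the Hamming metric by a pigeonhole argument. Our proof uses a different method.

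## 2. Proof of Theorem 1

### 2.1 Idea and conventions

We look for codewords $a$ and $b=a+u$ with a long common subsequence. Choosing $u$ with about $k$ zeros gives about $k$ matches. For positions $i<i'$,
$$a_{i'}-a_i=u_i\iff a_{i'}=b_i,\qquad\quad a_{i'}-a_i+(u_i+u_{i'})=u_i\iff a_i=b_{i'}. \tag{1}$$
So, once $u$ is fixed, two values of the same linear form $a_{i'}-a_i$ produce a match. Linear algebra lets us prescribe about $k$ such forms. We show that the binary choices in (1) let us satisfy $\Omega(N/\log q)$ more.

The difficulty is that the effects of these choices might be confined to a small subset, for example one coming from a subfield. We rule this out by choosing the pairs $(i,i')$ at random from three patterns and using an entropy inequality.

We use McDiarmid's inequality [McD]. Suppose $f$ is a function of $M$ independent variables that changes by at most $B_0$ when one variable changes. Then for $x\ge0$, each of $\Pr[f-\mathbb Ef\ge x]$ and $\Pr[f-\mathbb Ef\le-x]$ is at most $\exp(-2x^2/(MB_0^2))$.

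Assume for a contradiction that
$$L(C)\le 2k+\gamma-3. \tag{2}$$
Put
$$r=\lceil30\log q\rceil,\qquad m=60\gamma,\qquad \kappa=\frac{mw}3+\frac m{12}=(20w+5)\gamma .$$
Thus $w=4r+1$ and $120\log q\le w\le125\log q$. The hypotheses give
$$2\gamma+16mw\le n-2k,\qquad 2\gamma\le\kappa<k,\qquad \gamma\ge4w,\qquad e^{-m/(72w^2)}\le w^{-4}. \tag{3}$$

For $S\subseteq[n]$, let $\rho(S)=\dim C|_S$. Call $S$ *independent* if $\rho(S)=|S|$. If $S_0$ is independent and $C'$ is the subcode vanishing on $S_0$, then
$$\dim C'|_S=\rho(S\cup S_0)-|S_0|.$$

### 2.2 The code is almost MDS

**Lemma 5.** Let $P,Q\subseteq[n]$ each have at least $k+\gamma$ elements, with one set lying entirely before the other. Then $\rho(P)=\rho(Q)=k$.

*Proof.* Name the sets so that $\rho(Q)\le\rho(P)$, and suppose $\rho(Q)<k$. Choose $S=\{i_1<\dots<i_{k-1}\}\subseteq P$ with $\rho(S)\ge\rho(Q)$.

The pairs $(x,u)$ with $x\in C|_S$, $u\in C$ and $u|_Q=0$ form a space of dimension $\rho(S)+k-\rho(Q)\ge k$. Impose the $k-2$ equations $x_{i_{t+1}}=x_{i_t}+u_{i_t}$. The solution space has dimension at least 2. Solutions with $u=0$ have $x$ constant, so they form a subspace of dimension at most 1. Hence some solution has $u\ne0$.

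Take $a\in C$ with $a|_S=x$, and put $b=a+u$. Then $a_{i_{t+1}}=b_{i_t}$ for all $t$, and $a|_Q=b|_Q$. So $L(C)\ge k-2+|Q|\ge2k+\gamma-2$, contradicting (2). ∎

By (3), we can choose consecutive intervals $A,B,F\subseteq[n]$, in this order, with
$$|A|=|F|=k+\gamma,\qquad |B|=16mw.$$
By Lemma 5, any $k+\gamma$ positions of $A\cup B$ have rank $k$, and the same holds for $B\cup F$. Consequently, if $S\subseteq A\cup B$ or $S\subseteq B\cup F$, then
$$\rho(S)<k\ \Longrightarrow\ |S|-\rho(S)\le\gamma. \tag{4}$$
Indeed, adding $k-1-\rho(S)$ suitable positions from the same region gives a set of rank $k-1$. Such a set has at most $k+\gamma-1$ elements.

Choose independent sets $A_0\subseteq A$ and $F_0\subseteq F$ with $|A_0|=k-2\gamma$ and $|F_0|=k-\kappa$. Define
$$U=\{c\in C:c|_{A_0}=0\},\qquad D=\{c\in C:c|_{F_0}=0\}.$$
These spaces have dimensions $2\gamma$ and $\kappa$. For $S\subseteq B$, let $\nu(S)=|S|-\dim D|_S$. This is the dimension of the space of linear relations among the coordinates of $D$ in $S$, so it is superadditive on disjoint sets. Applying (4) to $S\cup F_0$ gives
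$$\dim D|_S<\kappa\ \Longrightarrow\ \nu(S)\le\gamma. \tag{5}$$

### 2.3 Choosing windows

From now on, $T\subseteq[m]$ is a random set containing each element independently with probability $1/3$. The next lemma improves (5) on average by a factor of order $\log q$.

**Lemma 6.** There are sets $P_1,\dots,P_m\subseteq B$ of size $w$, lying in disjoint intervals, such that $U|_{P_j}=\mathbb F_q^{w}$ for all $j$ and
$$\mathbb E_T\,\nu\Big(\bigcup_{j\in T}P_j\Big)\le\frac{2\gamma^2}{\kappa}+\frac m{w^3}.$$

*Proof.* **Step 1: removing dense relations.** Let $X\subseteq B$ be a largest set with $|X|\le\kappa/2$ and $\nu(X)\ge2\gamma|X|/\kappa$. The empty set qualifies, so $X$ exists. We claim that
$$\nu(S)\le 2\gamma|S|/\kappa\qquad\text{for all }S\subseteq B\setminus X\text{ with }|S|<\kappa. \tag{6}$$
For $|S|\ge\kappa/2$, this follows from (5). If a smaller $S$ violates (6), then $S\neq\emptyset$ and $|X\cup S|<\kappa$. Therefore
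$$\gamma\ge\nu(X\cup S)\ge\nu(X)+\nu(S)>2\gamma|X\cup S|/\kappa.$$
This forces $|X\cup S|<\kappa/2$, contradicting the choice of $X$.

**Step 2: candidate positions.** Split $B$ into $2m$ intervals of length $8w$. Call an interval $I$ *poor* if $\dim U|_I<4w$.

Suppose there are $t=\lceil\gamma/(4w)\rceil$ poor intervals, with union $W$. Then $\dim U|_W<4wt\le\gamma+4w\le2\gamma$. So $\rho(A_0\cup W)<k$, while
$$|A_0\cup W|-\rho(A_0\cup W)=8wt-\dim U|_W>4wt\ge\gamma.$$
This contradicts (4). Hence fewer than $\gamma$ intervals are poor.

At most $\kappa/(4w)\le7\gamma$ intervals contain more than $2w$ points of $X$. So we can pick $m$ intervals that are not poor and contain at most $2w$ points of $X$ each. In each of them, choose $2w$ positions outside $X$ onto which $U$ projects surjectively, and group them into $w$ couples.

**Step 3: random selection.** Form $P_j$ by choosing one position from each couple in the $j$th interval, uniformly and independently. Fix $T$ with $w|T|<\kappa$, and let $S=\bigcup_{j\in T}P_j$.

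For $S'\subseteq B$, let $\operatorname{cl}(S')$ be the set of positions in $B$ whose coordinate functional on $D$ is spanned by those of $S'$. Let
$$S^\circ=\{i\in S:i\in\operatorname{cl}(S\setminus\{i\})\}.$$
Every relation on $S$ is supported on $S^\circ$, so $\nu(S)=\nu(S^\circ)$.

Consider one couple contributing to $S$, and let $S^-$ be the part of $S$ chosen from the other couples. Given $S^-$, the chosen and unchosen members of this couple have the same distribution. They are therefore equally likely to lie in $\operatorname{cl}(S^-)$, which is contained in $\operatorname{cl}(S)$. Summing over the couples and using (5),
$$\mathbb E|S^\circ|\le\mathbb E|\operatorname{cl}(S)\setminus S|\le\mathbb E\,\nu(\operatorname{cl}(S))\le\gamma .$$
Applying (6) to $S^\circ$ now gives $\mathbb E\,\nu(S)\le2\gamma^2/\kappa$.

Finally, $w|T|$ has mean $\kappa-m/12$. By McDiarmid's inequality and (3), $\Pr[w|T|\ge\kappa]\le w^{-4}$. In that event we use $\nu(S)\le mw$. So the stated bound holds on average over the sets $P_j$, and hence for some choice of them. ∎

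Fix these sets and call them *windows*.

### 2.4 Choosing the difference u

Write a window as $p_0<p_1<\dots<p_{4r}$. For $u\in U$, put
$$d_i=u_{p_{i-1}}+u_{p_i}\qquad(1\le i\le4r).$$
Split the indices $i$ into four classes of size $r$, according to the parity of $i$ and whether $i\le2r$. Call the window *good* if, in each class, the subset sums of the $d_i$ cover $\mathbb F_q$.

Let $u$ be uniform in $U$. Then the $d_i$ in one class are independent and uniform. Distinct nonzero $0/1$ vectors are not proportional over $\mathbb F_q$, so the $2^r-1$ nonempty subset sums are uniform and pairwise independent. By Chebyshev's inequality, a given field element is missed with probability at most $q/(2^r-1)$. A window therefore fails to be good with probability at most
$$\frac{4q^2}{2^r-1}\le8q^{-28}.$$

Fix $u\in U$ for which at most $8q^{-28}m$ windows are not good. Some window is good, so $u\ne0$.

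### 2.5 An entropy inequality in one window

We use three patterns of position pairs in a window:

- **Type 0:** the two pairs $(p_0,p_{2r})$ and $(p_{2r},p_{4r})$.
- **Type 1:** the $2r$ pairs $(p_{i-1},p_i)$ with $i$ odd.
- **Type 2:** the $2r$ pairs $(p_{i-1},p_i)$ with $i$ even.

The three types contain $w+1$ pairs in total, although the window has only $w$ positions. This surplus is the source of the extra matches.

For a vector $x$ on the window, let $\Lambda_tx$ list the differences $x_{p'}-x_p$ over the pairs $(p,p')$ of type $t$. Let $\Sigma:\mathbb F_q^{2r}\to\mathbb F_q^2$ return the sum of the first $r$ entries and the sum of the last $r$ entries. Telescoping gives
$$\Lambda_0=\Sigma\Lambda_1+\Sigma\Lambda_2. \tag{7}$$

For $s\in\{1,2\}$, we define a random vector $\xi^s\in\mathbb F_q^{2r}$ indexed by the pairs of type $s$. Its entry at $(p_{i-1},p_i)$ always lies in $\{0,d_i\}$.

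- In a good window, fix for each $\zeta\in\mathbb F_q^2$ one such vector with image $\zeta$ under $\Sigma$. Let $\xi^s$ be the vector belonging to a uniformly random $\zeta$.
- In any other window, let $\xi^s=0$.

Let $H$ be Shannon entropy in nats. For a random vector $Y\in\mathbb F_q^d$, define its *deficiency* by
$$\Delta(Y)=d\ln q-H(Y)\ge0.$$
Similarly put $\Delta(Y\mid Z)=d\ln q-H(Y\mid Z)$. Then $\Delta(Z,Y)=\Delta(Z)+\Delta(Y\mid Z)$.

Finally, define
$$W^s_t(x)=\begin{cases}\Lambda_tx+\xi^s&\text{if }t=s,\\ \Lambda_tx&\text{otherwise.}\end{cases}$$

**Lemma 7.** Let $s\in\{1,2\}$, and let $x$ be any random vector in $\mathbb F_q^w$ independent of $\xi^s$. In a good window,
$$\sum_{t=0}^2\Delta\big(W^s_t(x)\big)\le\Delta(x).$$
In any window, the inequality holds with $2\ln q$ added to the right side.

*Proof.* Take $s=1$; the other case is symmetric. The pair $(\Lambda_1x,\Lambda_2x)$ determines $x$ up to an additive constant. Hence
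$$H(\Lambda_1x,\Lambda_2x)\ge H(x)-\ln q.$$

Suppose the window is good. By (7), the three outputs determine
$$\zeta=\Sigma(\Lambda_1x+\xi^1)+\Sigma\Lambda_2x-\Lambda_0x.$$
They therefore determine $\xi^1$, and then $\Lambda_1x$. Since $\zeta$ is uniform on $\mathbb F_q^2$ and independent of $x$,
$$\sum_tH\big(W^1_t(x)\big)\ge H(\Lambda_1x,\Lambda_2x,\zeta)\ge H(x)+\ln q .$$
The outputs have total dimension $w+1$. Their deficiencies therefore sum to at most $w\ln q-H(x)=\Delta(x)$.

If the window is not good, then $\xi^1=0$, and the entropies sum to at least $H(x)-\ln q$. This gives the second claim. ∎

### 2.6 Combining the windows

An assignment of types $\tau\in\{0,1,2\}^m$ selects a set of pairs in each window. Let $\ell(\tau)$ be the total number of selected pairs.

Let $c$ be uniform in $D$, and use independent vectors $\xi^s$ in the different windows. Put
$$Y^s_\tau=\big(W^s_{\tau_j}(c|_{P_j})\big)_{j\in[m]}\in\mathbb F_q^{\ell(\tau)}.$$

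**Lemma 8.** There is an assignment $\tau$ with
$$\ell(\tau)\ge\kappa+\frac m6\qquad\text{and}\qquad\Delta(Y^1_\tau)+\Delta(Y^2_\tau)\le \frac m{500}.$$

*Proof.* We compare with an erasure channel, one window at a time. This kind of tensorization is familiar from Samorodnitsky [Sam] and Polyanskiy and Wu [PW].

Fix $s$. For $0\le j\le m$, consider the following observation of $c$:

- Each window $i\le j$ gets an independent uniform type $\tau_i$, and we observe $W^s_{\tau_i}(c|_{P_i})$.
- For $i>j$, we observe $c|_{P_i}$ if $i\in T$, and nothing otherwise.

Compute the deficiency of the observed vector with the types and $T$ fixed. Let $\Phi_j$ be its average over the types and $T$.

Fix the choices for all windows other than $j$, and let $Z$ be the observation on those windows. By the chain rule, $\Phi_j-\Phi_{j-1}$ is an average of quantities
$$\frac13\sum_{t=0}^2\Delta\big(W_t^s(c|_{P_j})\,\big|\, Z\big)-\frac13\Delta\big(c|_{P_j}\,\big|\, Z\big).$$
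The vector $\xi^s$ of window $j$ is independent of $(c,Z)$. So Lemma 7 applies conditionally on each value of $Z$. It shows that $\Phi_j-\Phi_{j-1}$ is at most $0$ if window $j$ is good, and at most $\frac23\ln q$ otherwise.

Since $c$ is uniform on a linear space, $\Delta(c|_S)=\nu(S)\ln q$. Thus Lemma 6 bounds $\Phi_0$, and
$$\mathbb E_\tau\Delta(Y^s_\tau)=\Phi_m\le\Big(\frac{2\gamma^2}\kappa+\frac m{w^3}+8q^{-28}m\Big)\ln q .$$
We have $\kappa\ge20\gamma w$, $\ln q\le w/120$ and $w\ge121$. The three terms are therefore at most $m/72000$, $m/(120w^2)$ and $2^{-24}m$. Their sum is less than $m/2000$.

By Markov's inequality, $\Delta(Y^1_\tau)+\Delta(Y^2_\tau)\le m/500$ with probability at least $1/2$.

Also,
$$\mathbb E\,\ell(\tau)=\frac{m(w+1)}3=\kappa+\frac m4.$$
By McDiarmid's inequality and (3), $\ell(\tau)<\kappa+m/6$ has probability at most $w^{-4}<1/2$. So some $\tau$ has both properties. ∎

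Fix this $\tau$ and write $\ell=\ell(\tau)$.

### 2.7 Constructing the two codewords

Small deficiency shows that many vectors of differences are attainable. We need to get close to one particular vector, and for this we use a standard consequence of concentration.

**Lemma 9.** Let $Z,Z'\subseteq\mathbb F_q^M$ have densities $\mu,\mu'>0$. Their Hamming distance $d$ is at most $\sqrt{M\ln(1/(\mu\mu'))}$.

*Proof.* Let $\alpha$ be the mean distance from a uniform point to $Z$. McDiarmid's inequality gives $\mu\le e^{-2\alpha^2/M}$ and $\mu'\le e^{-2(d-\alpha)_+^2/M}$. Now use $\alpha^2+(d-\alpha)_+^2\ge d^2/2$. ∎

Let $\Lambda:\mathbb F_q^n\to\mathbb F_q^\ell$ list the differences $x_{p'}-x_p$ over all selected pairs $(p,p')$. Put $V=\Lambda D$. Choose a set $J$ of coordinates with $\mathbb F_q^\ell=V\oplus\mathbb F_q^J$, and let $\pi$ be the projection onto $\mathbb F_q^J$ with kernel $V$. The set $J$ is nonempty because $\ell>\kappa\ge\dim V$.

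Let $\mathcal N_s$ be the set of possible values of the noise $Y^s_\tau-\Lambda c$. Its vectors are supported on windows of type $s$, and $|\mathcal N_s|\le q^{2m}$.

The vector $Y^s_\tau$ takes values in $V+\mathcal N_s$. That set therefore has density at least $\exp(-\Delta(Y^s_\tau))$ in $\mathbb F_q^\ell$. The set $\pi(\mathcal N_s)$ has the same density in $\mathbb F_q^J$. In particular $q^{|J|}e^{-m/500}\le q^{2m}$, so $|J|\le3m$.

Write $F_0=\{f_1<\dots<f_{k-\kappa}\}$. Since $F_0$ is independent, there is $a^0\in C$ with
$$a^0_{f_{t+1}}=a^0_{f_t}+u_{f_t}\qquad(1\le t<k-\kappa).$$
Let $\theta\in\mathbb F_q^\ell$ have entry $u_p$ at the pair $(p,p')$.

Apply Lemma 9 to the sets $\pi(\mathcal N_1)$ and $\pi(\theta-\Lambda a^0)-\pi(\mathcal N_2)$. We obtain $\eta_1\in\mathcal N_1$ and $\eta_2\in\mathcal N_2$ such that, for
$$y=\theta-\Lambda a^0-\eta_1-\eta_2,$$
the vector $\pi(y)$ has weight at most $\sqrt{3m\cdot m/500}<m/12$.

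Since $y-\pi(y)\in V$, there is $c'\in D$ with $\Lambda c'=y-\pi(y)$. Put
$$a=a^0+c',\qquad b=a+u.$$
These are distinct codewords, and
$$\Lambda a+\eta_1+\eta_2=\theta\quad\text{in all but at most }m/12\text{ coordinates.} \tag{8}$$

We now list matches between $a$ and $b$.

1. On $A_0$ we have $a=b$. This gives $k-2\gamma$ matches.
2. In a window of type 1 or 2, the entry of $\eta_1+\eta_2$ at a pair $(p,p')$ is $0$ or $u_p+u_{p'}$. If (8) holds there, then (1) gives $a_{p'}=b_p$ or $a_p=b_{p'}$. The intervals $[p,p']$ of the selected pairs are disjoint, so these matches are compatible whichever alternatives occur.
3. In a window of type 0, $\eta_1+\eta_2$ vanishes. The two equations in (8) read $a_{p_{2r}}=b_{p_0}$ and $a_{p_{4r}}=b_{p_{2r}}$. These matches are compatible.
4. On $F_0$ we have $a=a^0$, so $a_{f_{t+1}}=b_{f_t}$. This gives $k-\kappa-1$ compatible matches.

The sets $A_0,P_1,\dots,P_m,F_0$ lie in disjoint intervals. So all these matches form a single common subsequence. Its length is at least
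$$(k-2\gamma)+\Big(\ell-\frac m{12}\Big)+(k-\kappa-1)\ \ge\ 2k-2\gamma-1+\frac m{12}\ =\ 2k+3\gamma-1 .$$
This contradicts (2) and proves Theorem 1. ∎

## 3. Proof of Theorem 3

**Proposition 10.** Let $q\ge3$. Let $C_0\subseteq\mathbb F_q^n$ be a linear code in which every nonzero word has fewer than $K$ zeros, and let $C$ be a random scaling of $C_0$. Let $G\ge0$ be an integer with $\ell:=2K+G\le n$. Then for every $\lambda\in[q^{-1/3},1]$,
$$\Pr[L(C)\ge\ell]\le2\binom n\ell^2(1+\lambda)^{2n}(\lambda q)^{-G}.$$

*Proof.* Let $v_1,\dots,v_n$ be the multipliers. Fix increasing sequences $I,J\in[n]^\ell$. We bound the expected number of pairs $a\ne b$ in $C_0$ with
$$v_{I_t}a_{I_t}=v_{J_t}b_{J_t}\qquad(1\le t\le\ell). \tag{9}$$

Let $E=\{I_t:I_t=J_t\}$ and $e=|E|$. For (9) to be possible, we need $a|_E=b|_E$. At every $t$ with $I_t\ne J_t$, the entries $a_{I_t}$ and $b_{J_t}$ must also be both zero or both nonzero. Let $Z$ be the set of such $t$ at which both are zero. Put $z=|Z|$ and $y=\ell-e-z$. Since $a\ne b$, we have $e,z<K$.

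*The probability for one pair.* The sequence $\max(I_t,J_t)$ is strictly increasing. So each of the $y$ remaining equations involves a multiplier that occurs in no earlier equation. (The same fresh-variable observation is used in [VHT].) Hence (9) holds with probability $(q-1)^{-y}$.

*The number of pairs with a given $Z$.* At most $q^{(K-j)_+}$ codewords take prescribed values on $j$ given positions. Choosing $a$ and $b$ separately gives at most $q^{2K-2z}$ pairs.

For a second bound, let $I_Z=\{I_t:t\in Z\}$, $J_Z=\{J_t:t\in Z\}$ and $x=|I_Z\cap J_Z|$. Both sets are disjoint from $E$. The nonzero word $b-a$ vanishes on $e+x$ prescribed positions, so $e+x<K$. Given $b-a$, the word $a$ is prescribed on the $2z-x$ positions of $I_Z\cup J_Z$. So the number of pairs is at most $q$ to the power
$$K-e-x+(K-2z+x)_+\ \le\ 2K-e-z-\min(z,K-z).$$

Note that $2K-e-z=y-G$. The two bounds together give at most $q^{y-G-\sigma}$ pairs, where
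$$\sigma=\max\{z-e,\ \min(z,K-z)\}\ge0 .$$

*Summing over $Z$.* If $z\le K/2$, then $\sigma\ge z$, so $q^{-\sigma}\le\lambda^z$. Otherwise
$$3\sigma\ge(z-e)+2(K-z)=y-G,$$
so $q^{-\sigma}\le\lambda^{3\sigma}\le\lambda^{y-G}$. Also $q/(q-1)\le1+\lambda$, because $q\ge3$. The expected number of pairs is therefore at most
$$q^{-G}(1+\lambda)^n\sum_Z\big(\lambda^z+\lambda^{y-G}\big)\le2(1+\lambda)^{2n}(\lambda q)^{-G}.$$
A union bound over $I$ and $J$ completes the proof. ∎

Now take a curve of genus $g\le k$ with distinct rational points $Q_\infty,Q_1,\dots,Q_n$, where $k+g\le n$. Let $\mathcal D=(k+g-1)Q_\infty$. By Riemann–Roch, evaluating $\mathcal L(\mathcal D)$ at $Q_1,\dots,Q_n$ gives an $[n,k]_q$ code. Proposition 10 applies to it with $K=k+g$.

By weak approximation, there is a function $f$ with $f(Q_i)=v_i$ for all $i$. Since $f\mathcal L(\mathcal D)=\mathcal L(\mathcal D-(f))$, the scaled code is the AG code of the divisor $\mathcal D-(f)$.

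**Proof of Theorem 3(a).** Write $q=p^2$. For each $t\ge1$, the tower of [GS] has a curve over $\mathbb F_q$ of genus $g<p^t$ with at least $(p-1)p^t+1$ rational points. Take $n=(p-1)p^t$.

For $\varepsilon$ small enough in terms of $R$, we have $\varepsilon\le1/4$, $2R+\varepsilon<1$ and $\varepsilon^2<R$. The assumed bound on $q$ also gives $p-1\ge\varepsilon^{-2}$. Hence $g\le\varepsilon^2n$ and $\varepsilon\ge q^{-1/3}$.

Apply Proposition 10 with $\lambda=\varepsilon$ and $\ell=2k-1+\lfloor\varepsilon n\rfloor$. Then $G\ge(1-2\varepsilon)\varepsilon n-2$. Put $h_0=h(2R+\varepsilon)\le1$. Since $\log(\varepsilon q)\ge2h_0/\varepsilon+16$,
$$G\log(\varepsilon q)\ge(1-2\varepsilon)(2h_0+16\varepsilon)n-O_\varepsilon(1)\ge(2h_0+4\varepsilon)n-O_\varepsilon(1).$$
On the other hand,
$$\log\Big(2\binom n\ell^2(1+\varepsilon)^{2n}\Big)\le(2h_0+2.9\varepsilon+o(1))n .$$
So $\Pr[L(C)\ge\ell]\le2^{-\varepsilon n}$ for large $t$. If $L(C)<\ell$, the gap is at most $\varepsilon n$. ∎

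**Proof of Theorem 3(b).** The projective line has genus $0$. The Hermitian curve has genus $(q-\sqrt q)/2\le n^{2/3}$.

Apply Proposition 10 with $\lambda=1$ and $G=\lceil6n/\log q\rceil$. For large $n$ we have $2K+G\le n$. The failure probability is at most $2\cdot16^n\cdot2^{-6n}\le2^{-n}$. Outside this event, the gap is at most $2g+G+1=O(n/\log n)$.

Since $\log q=\Theta(\log n)$, Theorem 1 applies for large $n$ and gives the matching lower bound $\Omega_R(n/\log n)$. ∎

## 4. Proofs of the corollaries

Fix $q$, and consider codes with $n\to\infty$ and $k/n\to R\in(0,1/2)$. The hypothesis of Theorem 1 eventually holds, so
$$\liminf\frac{\operatorname{gap}(C)}n\ge\frac{\min(R,1-2R)}{125000\log q}. \tag{10}$$

**Corollary 4.** The lower bound is (10). For the upper bound, apply Theorem 3(a) with the least admissible power of 4. ∎

**Corollary 2(a).** Pass to a subsequence on which the rate tends to a limit $R$. The claim is immediate if $R<(1-\delta)/4$, so assume otherwise. The half-Singleton bound gives $1-2R\ge\delta$. Hence $\min(R,1-2R)\ge\delta(1-\delta)/4$.

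Correcting $\delta n$ errors requires $\operatorname{gap}(C)/n\le1-2R-\delta+o(1)$. Combining this with (10) gives the claim. ∎

**Corollary 2(b).** If the hypothesis of Theorem 1 holds, then $\operatorname{gap}(C)+1>N/(1000w)$. If it fails, then $N<1000w(5w^2\ln w+1)$, so $w=\Omega((N/\log N)^{1/3})$. In both cases, use $w\le125\log q$. ∎

## References

- **[AGL]** O. Alrabiah, V. Guruswami, R. Li. AG codes have no list-decoding friends: approaching the generalized Singleton bound requires exponential alphabets. SODA 2024.
- **[CGHL]** K. Cheng, V. Guruswami, B. Haeupler, X. Li. Efficient linear and affine codes for correcting insertions/deletions. SIAM J. Discrete Math., 2023. arXiv:2007.09075.
- **[CGLZ]** R. Con, Z. Guo, R. Li, Z. Zhang. Random Reed–Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets. ICALP 2025. arXiv:2407.07299.
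- **[CST]** R. Con, A. Shpilka, I. Tamo. Reed–Solomon codes against adversarial insertions and deletions. IEEE Trans. Inf. Theory, 2023. arXiv:2107.05699.
- **[GS]** A. García, H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. J. Number Theory 61, 1996.
- **[GW]** Z. Guan, H. Wei. Random algebraic geometry codes approach the half-Singleton bound for insertions and deletions. arXiv preprint, September 2026.
- **[LTZ]** H. Liu, C. Tang, Z. Zhou. The insertion-deletion distance of linear codes under random coordinate permutations. arXiv:2611.32240.
- **[McD]** C. McDiarmid. On the method of bounded differences. Surveys in Combinatorics, 1989.
- **[PW]** Y. Polyanskiy, Y. Wu. Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*, Springer, 2017.
- **[Sam]** A. Samorodnitsky. On the entropy of a noisy function. IEEE Trans. Inf. Theory, 2016.
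- **[VHT]** N. Verma, C. Hollanti, R. Tajeddine. Algebraic geometry codes approach the half-Singleton bound with constant field size. arXiv:2609.05017.
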